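\documentclass[oneside]{amsart}
\usepackage[hmarginratio={1:1}]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand\CC{\mathcal{C}}
\newcommand\PP{\mathcal{P}}
\newcommand\s{\mathrm{S}}
\newcommand\N{\mathbb{N}}
\newcommand\bD{\mathbf{D}}
\newcommand\Fin{\mathbf{Fin}}
\newcommand\Cat{\mathrm{Cat}}
\newcommand\DOF{\mathbf{DOF}}
\newcommand\op{\mathrm{op}}
\newcommand\iso{\mathrm{iso}}
\newcommand\ul[1]{\underline{#1}}
\newcommand\wh[1]{\widehat{#1}}
\newcommand\tr[1]{\lVert #1\rVert}
\newcommand\defword[1]{\textbf{#1}}
\DeclareMathOperator\El{El}
\DeclareMathOperator\Fun{Fun}
\DeclareMathOperator\Nat{Nat}
\DeclareMathOperator\Iso{Iso}
\DeclareMathOperator\Inv{Inv}
\DeclareMathOperator\Up{Up}
\DeclareMathOperator\Mod{Mod}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[subsection]
\newtheorem{rmk}[defn]{Remark}
\theoremstyle{plain}
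\newtheorem{thm}[defn]{Theorem}
\newtheorem{propn}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand\themainthm{\Alph{mainthm}}

\title{Presheaf topoi and colimits in 2-topoi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Helfer proved that a plentiful discrete opfibration classifier $\s$ in an elementary 2-topos $\CC$ is an internal topos, so that $\CC(A,\s)$ is a topos when $A$ is groupoidal. We extend this to every $A$ whose coslices are essentially small, and show that, for locally small $A$, this condition is also necessary for $\s^A$ to be an internal topos. The proof uses an intuitionistic version of the Freyd--Street theorem on the size of categories.

When $\CC$ is cartesian closed, we show further that $\s$ is complete and cocomplete, and that the axiom of universes forces $\CC$ itself to have all finite bicolimits. An example shows that a single universe does not suffice for the last conclusion. These results answer several questions of Helfer.
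\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
An elementary 2-topos is a 2-category $\CC$ that resembles $\Cat$ closely enough to support a development of category theory. In Weber's axiomatization \cite{Web}, the part of the category of sets is played by a \emph{discrete opfibration (DOF) classifier} $\s$. Helfer \cite{Hel} isolated three closure conditions on the DOFs classified by $\s$, calling $\s$ \emph{plentiful} when they hold, and proved that a plentiful $\s$ is an internal elementary topos. The chief content of this theorem is that $\CC(A,\s)$ is a topos whenever $A$ is a \emph{groupoid} in $\CC$.

Two basic properties of the category of sets are not covered by it: presheaves on a small category form a topos, and small diagrams have colimits. We derive both from the same closure conditions, and determine how far the first extends. The axioms named below are recalled in \S\ref{ss:axioms}.

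\subsection{\texorpdfstring{$\s^A$}{S\^{}A} as an internal topos}
As in \cite{SW,Web}, a category is called \emph{essentially small} if both it and its category of presheaves are locally small. This makes sense in families, and without assuming that $\CC$ has exponentials (Definition~\ref{d:small}). In particular it makes sense for the family of coslices $a/A$ of an object $A$.

\begin{mainthm}[Theorem~\ref{t:main}]\label{A}
Let $\CC$ be groupoidant and $\s$ plentiful. If the coslices of $A\in\CC$ are essentially small, then $\CC(U\times A,\s)$ is a topos for every groupoid $U$, and restriction along any morphism of groupoids is logical. Thus $\s^A$, when it exists, is an internal elementary topos.

For locally small $A$ the converse holds, even if these categories and functors are only assumed to be cartesian closed.
\end{mainthm}

The coslices of a groupoid are trivial, so Helfer's theorem is a special case; the precise form of Theorem~\ref{t:main} includes it under its original hypotheses. Every essentially small $A$ is also covered. In $\Cat$, the opposite of the category of sets and injections is an example of neither kind.

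\subsection{Size and cocompleteness}
Remark~B.3.4 of \cite{Hel} asks whether a plentiful $\s$ is cocomplete in Weber's sense, and whether small discrete objects are essentially small. It also points out that the usual justification for the definition of essential smallness, the theorem of Freyd and Street \cite{FS}, has a non-intuitionistic proof. It therefore proposes another notion of smallness, given by the classically equivalent conditions (a) and (c) below, and asks about cocompleteness for that notion too.

\begin{mainthm}[Theorems~\ref{t:FS}, \ref{t:converse} and \ref{t:cocomplete}]\label{B}
Let $\CC$ be groupoidant and cartesian closed, let $\s$ be plentiful, and let $M\in\CC$ be locally small. Consider the conditions:
\begin{enumerate}[(a)]
\item $M^\iso$ has a full and essentially surjective morphism to a small discrete object;
\item $M$ is essentially small;
\item $M^\iso$ has an essentially injective morphism to a small discrete object.
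\end{enumerate}
Then (a)$\Rightarrow$(b)$\Rightarrow$(c), and (c)$\Rightarrow$(b) under the axiom of universes \textup{(UA)}. If (b) holds, then $\s$ has all weighted limits and colimits of shape $M$.
\end{mainthm}

All three questions thus have positive answers, the last for condition (a). Without (UA), condition (c) does not guarantee colimits (\S\ref{ss:ex2}). Our proof of (b)$\Rightarrow$(c) is an intuitionistic proof of the Freyd--Street theorem. The same argument supplies the subobject classifier in Theorem~\ref{A}.

\subsection{Finite bicolimits}
Finite colimits in a 1-topos can be constructed from the other axioms \cite{Mik,Par}. Whether the same is true of finite bicolimits in a 2-topos is singled out as a question in \cite[\S1.6]{Hel}. The answer depends on the supply of universes.

\begin{mainthm}[Theorem~\ref{t:bicolim} and Proposition~\ref{p:ex1}]\label{C}
A cartesian closed groupoidant 2-category satisfying \textup{(UA)} has all finite bicolimits. This fails if \textup{(UA)} is weakened to the existence of one plentiful DOF classifier.
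\end{mainthm}

We do not obtain strict colimits, and we do not know whether cartesian closedness is needed here.

\subsection{The method}
We regard the objects of $\CC$ as internal categories in the topos $\PP$ of presheaves on the \emph{1-category} of groupoids in $\CC$. This lets us use the ordinary internal language of a topos, with no coherence issues. Helfer's theorem, which we use as an input, makes $\s$ a universe in $\PP$ closed under dependent sums and products. This universe need not contain all propositions of $\PP$, nor be closed under its images or colimits. Most of the work lies in checking that the objects we form are nevertheless small.

\subsection{Related work}
The closest earlier work is \cite{Hel} and its sequel \cite{Hel2}. The sequel constructs models of set theory in a 2-topos, derives a Burali-Forti paradox, and shows that (UA) yields a natural numbers object. We use this last result for Theorem~\ref{C}. Weber \cite{Web} studies cocompleteness of $\s$ as an additional property, which can fail under his axioms. Related ideas appear in Shulman's notes \cite{Shu}. For $\CC=\Cat$, Theorem~\ref{A} follows from the standard formulas for presheaf topoi together with \cite{FS}, and we claim no novelty in that case.

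The embedding into internal categories in $\PP$ is from \cite[\S6.1]{Hel}. Treating $\s$ as an internal full subcategory follows Street \cite{Str}, and reasoning about representable maps of presheaves follows Awodey \cite{Awo}. From \cite{FS} we take the idea of detecting isomorphism classes by endomorphisms of a functor built from retracts. The construction of colimits from power objects goes back to Mikkelsen and Par\'e. In \S\ref{s:bicolim} we adapt the construction of stack and Rezk completions by the Yoneda embedding \cite{Bun,AKS}, and Freyd's construction of initial objects \cite[V.6]{Mac}.

Near Theorem~\ref{C}, Hughes and Miranda \cite{HM} construct finite 2-colimits of categories internal to a suitable 1-category, such as a topos with natural numbers. Frey and Rasekh \cite{FR} construct finite coproducts in locally cartesian closed $\infty$-categories with a subobject classifier. Veltri and van der Weide \cite{VW} construct 1-truncated higher inductive types from postulated groupoid quotients. Here $\CC$ is not assumed to consist of all the categories internal to a 1-category, and the only quotients postulated are those of complete congruences.

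\section{Preliminaries}
All 2-categories and limits are strict. Unlike \cite{Hel}, we write composition in the usual order.

\subsection{The axioms}\label{ss:axioms}
We follow the terminology of \cite[\S\S2--4]{Hel}. A morphism of $\CC$ is faithful, fully faithful, an isofibration or a DOF if its image under every $\CC(T,-)$ is. An object $U$ is a \defword{groupoid} if every $\CC(T,U)$ is one, and is \defword{discrete} if $U\to1$ is a DOF. DOFs are closed under pullback and composition, and a map between DOFs over a common base is a DOF. The domain of a DOF over a groupoid is a groupoid.

The 2-category $\CC$ is \defword{corepita} if it has a terminal object, pullbacks of isofibrations, arrow objects $X^\to$ with universal 2-cell $\partial\colon\partial_0\Rightarrow\partial_1$, and cores $X^\iso\to X$. It then has finite products, inserters and equifiers. The core is a groupoid, and $\CC(U,X^\iso)$ is the maximal subgroupoid of $\CC(U,X)$ for every groupoid $U$. The \defword{nerve} of $X$ is the internal category formed by the groupoids $X_k=(X^{[k]})^\iso$.

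Every nerve is a \defword{complete congruence}. By \cite[Proposition~3.1.8]{Hel}, this means an internal category $C$ of groupoids with two properties. First, $C_1\to C_0\times C_0$ is a DOF. Second, for all $x,x'\colon T\to C_0$, transporting the identity of $x$ gives a bijection from 2-cells $x\Rightarrow x'$ to isomorphisms $x\to x'$ in the category of $T$-points of $C$.

A DOF $p\colon\s_*\to\s$ is \defword{generic} if pulling it back gives a fully faithful functor $\CC(T,\s)\to\DOF(T)$ for each $T$. Its pullbacks are called \defword{small}, and form the category $\DOF_\s(T)$. It is \defword{plentiful} if monic DOFs are small, composites of small DOFs are small, and the codomain map $\mathrm{Mon}(\s)^\iso\to\s^\iso$ is equivalent over $\s^\iso$ to a small DOF. The other axioms that we consider are:
\begin{enumerate}
\item[(N)] Every complete congruence is a nerve.
\item[(Q)] Every object is the quotient of its nerve; see \eqref{e:Q}.
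\item[(CC)] $\CC$ is cartesian closed.
\item[(UA)] Any two setoidal opfibrations (SOFs) are small for a common plentiful generic DOF.
\end{enumerate}
A corepita 2-category satisfying (N) and (Q) is \defword{groupoidant}. DOFs are SOFs, as are faithful isofibrations between groupoids. We use two consequences of (UA): any finitely many DOFs are small for a common classifier, and every SOF is equivalent over its base to a DOF \cite[\S4.1 and Proposition~2.4.8]{Hel}.

\begin{thm}[{\cite[Proposition~5.2.2 and Theorem~5.4.6]{Hel}}]\label{t:helfer}
Let $\CC$ be corepita and $\s$ plentiful. Then $\s$ is an \defword{internal elementary topos}: the categories $\CC(T,\s)$ have finite limits preserved by restriction, those with $T$ a groupoid are topoi, and restriction along morphisms of groupoids is logical. Finite limits in $\DOF_\s(T)$ are computed in the slice over $T$.
\end{thm}

Until \S\ref{s:ex}, $\CC$ is corepita and $\s$ is plentiful. Further axioms are assumed only where stated.

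\subsection{Objects as internal categories}
Let $\PP$ be the topos of presheaves on the 1-category of groupoids in $\CC$, with values in a large enough category of sets. We identify a groupoid with the presheaf it represents, and a presheaf with a discrete internal category. We write $\Fun(M,N)$ for the ordinary category of internal functors and $[M,N]$ for the internal one.

Each $X\in\CC$ gives an internal category $\ul X=\CC(-,X)$ in $\PP$, which is represented by the nerve of $X$. The 2-functor $X\mapsto\ul X$ preserves limits. By the Yoneda lemma, a functor $\ul X\to\ul Z$ is a cocone under the nerve of $X$ with vertex $Z$. So $X$ is the quotient of its nerve exactly when
\begin{equation}\label{e:Q}
\CC(X,Z)\longrightarrow\Fun(\ul X,\ul Z)
\end{equation}
is an isomorphism for all $Z$. Call $A$ \defword{effective} if this holds for $X=U\times A$ for every groupoid $U$. Under (Q), every object is effective.

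\begin{lem}\label{l:effective}
Groupoids are effective. If $A$ is effective and $U$ is a groupoid, then $\CC(U\times A,Z)\cong\Fun(U\times\ul A,\ul Z)$, naturally in $U$. Hence $\ul{Z^A}\cong[\ul A,\ul Z]$ when $Z^A$ exists.
\end{lem}
\begin{proof}
Let $X$ be a groupoid, and let $e\colon X\to X^\to$ classify the identity. A functor $\ul X\to\ul Z$ is given by $\gamma\colon X\to Z$ and $\gamma'\colon\gamma\partial_0\Rightarrow\gamma\partial_1$, and satisfies $\gamma'e=1$. There is a 2-cell $\rho\colon e\partial_0\Rightarrow1$ with $\partial_0\rho=1$ and $\partial_1\rho=\partial$. Interchange for $\gamma'$ and $\rho$ gives $\gamma'=\gamma\partial$, so the functor is induced by $\gamma$. A natural transformation is induced by its component at $1_X$. Since products of groupoids are groupoids, this proves the first claim.

For the second, we show that restriction along $U\times\ul A\to\ul U\times\ul A$ is an isomorphism on functors into $\ul Z$. A functor $U\times\ul A\to\ul Z$ is given by a morphism $\gamma\colon U\times A_0\to Z$ and a 2-cell $\gamma'$ with domain $U\times A_1$. Let an arrow $(\upsilon,1_a)$ of $\ul U\times\ul A$ act by the whiskering $\gamma\langle\upsilon,a\rangle$. By interchange with $\gamma'$, this commutes with the action of the arrows of $\ul A$, so we get an extension. Any extension comes from a morphism $U\times A\to Z$, and so acts on $(\upsilon,1_a)$ in this way. Finally, a transformation is a 2-cell with domain $U\times A_0$, so it is natural in $\upsilon$ by interchange.
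\end{proof}

\subsection{Classes and small types}
A \defword{type} in \defword{context} $B$ is a morphism $T\to B$ of $\PP$, and a \defword{proposition} is a monic one. The symbols $\sum,\prod,\forall,\Rightarrow,=$ have their usual meaning in the topos $\PP$. The context is usually left implicit. A \defword{stage} of $B$ is a map $U\to B$ from a groupoid.

\begin{defn}
A type is a \defword{class} if its pullback to every stage $U$ is represented by a DOF over $U$. It is \defword{small} if all these DOFs are small.
\end{defn}

When the context is a groupoid, classes and small types are just DOFs and small DOFs over it.

\begin{lem}\label{l:closure}\leavevmode
\begin{enumerate}[(i)]
\item Classes and small types are stable under change of context and closed under dependent sums.
\item A proposition is small if and only if it is a class, and equality in a class is small. Small types are closed under finite limits and retracts. A class that injects into a small type is small.
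\item If $X$ and all $Y_x$ are small, so is $\prod_{x\in X}Y_x$.
\item There is a small type $\Omega$ such that maps $B\to\Omega$ classify small propositions in context $B$.
\item There is a small type $\El(s)$ in context $s\in\s_0$ with $\ul\s(s,t)\cong\El(t)^{\El(s)}$, compatibly with composition. Every small type over a groupoid is a pullback of $\El$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) follows from closure under pullback and composition. The first sentence of (ii) holds because monic DOFs are small and the diagonal of a DOF is a monic DOF. The rest follows by taking sums: a retract is an equalizer, and the fibres of an injection between classes are small propositions.

For (iii), pass to a stage $U$, where we have a morphism $Y\to X$ in the topos $\DOF_\s(U)$. Let $R$ be its object of sections. For a morphism of groupoids $v\colon V\to U$, the functor $v^*$ is logical, so lifts of $v$ to $R$ correspond naturally to sections of $v^*Y\to v^*X$. Thus $R$ represents the product in $\PP$.

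For (iv), take the subobject classifier of $\DOF_\s(1)$. Its pullback to $U$ classifies subobjects in $\DOF_\s(U)$, so maps $U\to\Omega$ correspond naturally to monic DOFs over $U$, up to isomorphism. The case of general $B$ follows stage by stage. For (v), pull $p$ back to $\s_0$ and use genericity.
\end{proof}

By (ii), the small propositions and $\Omega$ do not depend on $\s$. If $D$ is small, then so is the proposition $\sum_{x\in D}\forall x'\,(x=x')$ that $D$ has exactly one element.

Call a type $T$ \defword{quantifiable} if, after any change of context, $\forall t\in T\;\phi(t)$ is small whenever $\phi$ is. Small types are quantifiable, and quantifiable types are closed under dependent sums. For quantifiable $T$ put
\[
\tr T\;=\;\forall\omega\in\Omega\;\big((\forall t\in T\;\omega)\Rightarrow\omega\big).
\]
This is the least small proposition that holds whenever $T$ has an element. So when $\tr T$ holds, we may \defword{pick} an element of $T$ in order to prove a \emph{small} proposition. We use the word ``pick'' only in this sense.

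A \defword{diagram} on an internal category $M$ is an internal covariant presheaf. A diagram or presheaf is \defword{small} if its values are. We write $\Nat(F,G)$ for the type of natural transformations.

\begin{lem}\label{l:diagrams}
For $A$ effective and $U$ a groupoid, $\CC(U\times A,\s)$ is equivalent to the category $\bD_A(U)$ of small diagrams on $\ul A$ in context $U$, compatibly with restriction in $U$.
\end{lem}
\begin{proof}
By Lemma~\ref{l:closure}(v), composition with $\El$ is a fully faithful functor $\Fun(U\times\ul A,\ul\s)\to\bD_A(U)$. It is essentially surjective because $U\times A_0$ is a groupoid. Now apply Lemma~\ref{l:effective}.
\end{proof}

\subsection{Exponentials and universes}
An object of $\PP$ is \defword{finitary} if it is a finite coproduct, formed in $\PP$, of groupoids. Finite products of finitary objects are finitary, and so is the total object of a class over a finitary context.

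\begin{lem}\label{l:CC}
Under \textup{(CC)}, a product of classes indexed by a finitary object is a class; in particular, finitary objects are quantifiable. Under \textup{(UA)}, a product of classes indexed by a class is a class.
\end{lem}
\begin{proof}
It suffices to treat a groupoid $V$. At a stage $U$ we are given a DOF $Y\to U\times V$. The product is represented by the pullback of the DOF $Y^V\to(U\times V)^V$ along the unit $U\to(U\times V)^V$. For the last claim, apply Lemma~\ref{l:closure}(iii) at each stage, using a classifier for which both DOFs involved are small.
\end{proof}

\begin{lem}\label{l:UA}
Assume \textup{(CC)} and \textup{(UA)}.
\begin{enumerate}[(i)]
\item For each fully faithful $j\colon X\to Y$ in $\CC$ there is a small proposition $I_j$ on $Y_0$ such that a functor $F\colon N\to\ul Y$ factors through $\ul j$ up to isomorphism if and only if $I_j(Fn)$ holds for all $n$.
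\item Let $B$ be a groupoid, $V$ finitary, and $H$ a class in context $B\times V$. There is a monic DOF $B'\to B$ through which a stage $U\to B$ factors if and only if $H$ becomes $\s$-small over $U\times V$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $R=X_0\times_{Y_0}(Y_0)^\to$ be the groupoid of triples $(x,y,jx\cong y)$. The projection $R\to Y_0$ is a fully faithful isofibration, so it is equivalent over $Y_0$ to a DOF $I_j\to Y_0$. This DOF is fully faithful, hence monic. There are maps over $Y_0$ in both directions between $R$ and $I_j$. So the object part of $F$ lands in $I_j$ exactly when it lifts to $R$. Since $\ul j$ is fully faithful, such a lift extends to a factorization up to isomorphism.

(ii) Write $V=\coprod_iV_i$, and choose a classifier $\s'$ for which $p$ and $H$ are small. By genericity, a morphism $j\colon\s\to\s'$ classifying $p$ is fully faithful, and a morphism into $\s'$ factors through $j$ up to isomorphism exactly when it classifies an $\s$-small DOF. Apply (i) to $\prod_ij^{V_i}$, and pull back along the morphism $B\to\prod_i(\s')^{V_i}$ classifying $H$.
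\end{proof}

\section{Essentially small categories}
\subsection{Definition and first properties}
In this section, a category is an internal category of $\PP$ in some context.

\begin{defn}\label{d:small}
A category $M$ is \defword{locally small} if $M(m,m')$ is small. It is \defword{essentially small} if, in addition, $\Nat(F,G)$ is small for all small presheaves $F,G$ on $M$, after any change of context. We apply these terms to $X\in\CC$ through $\ul X$. The \defword{coslices} of $A\in\CC$ are the category $a/\ul A$ in context $a\in A_0$.
\end{defn}

It suffices to test the condition at stages. If $\CC$ is groupoidant and cartesian closed, there is an object $X^\op$ with $\ul{X^\op}\cong\ul X^\op$ \cite[\S6.3]{Hel}, and $\wh X=\s^{X^\op}$ satisfies $\ul{\wh X}\cong[\ul X^\op,\ul\s]$. By Lemma~\ref{l:diagrams}, $X$ is then essentially small exactly when $X$ and $\wh X$ are locally small. This is the definition used in \cite{Web} and \cite[Remark~B.3.4]{Hel}.

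\begin{lem}\label{l:dual}
If $M$ is essentially small, so is $M^\op$. Hence presheaves may be replaced by diagrams in Definition~\ref{d:small}.
\end{lem}
\begin{proof}
Write $PX=\Omega^X$. For small $X$, the canonical fork $X\to P^2X\rightrightarrows P^4X$ is an equalizer. Indeed, this holds in each topos $\DOF_\s(U)$ by the monadicity of $P$ \cite{Par}, and the inclusion of that topos in $\PP/U$ preserves finite limits and exponentials. So for small diagrams $F,G$, the type $\Nat(F,G)$ is an equalizer of two maps from $\Nat(F,P^2G)\cong\Nat(PG,PF)$ to $\Nat(F,P^4G)\cong\Nat(P^3G,PF)$. Both are small, because $PF$, $PG$ and $P^3G$ are small presheaves.
\end{proof}

Call a fully faithful functor $k\colon M\to N$ a \defword{weak equivalence} if, for each $n$, the type $J_n=\sum_m\Iso(km,n)$ is quantifiable and $\tr{J_n}$ holds.

\begin{lem}\label{l:restrict}
Let $k\colon M\to N$ be a weak equivalence. Let $F,G$ be functors from $N$ to a locally small category, or small diagrams on $N$. Then $\Nat(F,G)\to\Nat(Fk,Gk)$ is bijective.
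\end{lem}
\begin{proof}
Given $\alpha\colon Fk\to Gk$, let $D_n$ be the small type of arrows $\beta\colon Fn\to Gn$ such that $\beta\circ F\theta=G\theta\circ\alpha_m$ for all $(m,\theta)\in J_n$. To prove that $D_n$ has exactly one element, pick $(m,\theta)$. The only candidate is $G\theta\circ\alpha_m\circ F\theta^{-1}$. It satisfies the condition for any $(m',\theta')$, because $\theta^{-1}\theta'$ comes from $M$ and $\alpha$ is natural. Call this element $\beta_n$. Naturality of $\beta$ at $n\to n'$ is an equation in a small type, and follows on picking elements of $J_n$ and $J_{n'}$. Clearly $\beta k=\alpha$, and any extension of $\alpha$ has its components in the $D_n$.
\end{proof}

\begin{cor}
A locally small category that receives a weak equivalence from a category with a small type of objects is essentially small. In particular, small discrete objects of $\CC$ are essentially small.
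\end{cor}
\begin{proof}
If the objects and the hom-types are small, then $\Nat(F,G)$ is small by Lemma~\ref{l:closure}. Now use Lemmas~\ref{l:dual} and~\ref{l:restrict}.
\end{proof}

\subsection{The Freyd--Street theorem}
A map $c\colon M_0\to X$ is \defword{essentially injective} if $c(m)=c(m')$ implies $\tr{\Iso(m,m')}$. Let $\Inv(M)$ be the type of maps $\phi\colon M_0\to\Omega$ that take equal values on the two ends of any isomorphism. Let $\Up(M)\subset\Inv(M)$ consist of those with $\phi(m)\Rightarrow\phi(m')$ for every arrow $m\to m'$.

\begin{propn}\label{p:FS}
If $M$ is essentially small and has a chosen splitting $e=i_er_e$ of each idempotent, then $\Inv(M)$ is small.
\end{propn}
\begin{proof}
For $f\colon k\to m$, put
\[
\sigma_m(f)=\tr{\{r\colon m\to k\mid rf=1\}}.
\]
Let $T(m)$ be the type of $\Omega$-valued functions $\psi$ on the arrows into $m$ such that
\[
\psi(f\theta)=\psi(f)\ \text{ for every isomorphism }\theta,
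\qquad\text{and}\qquad
\psi(f)\Rightarrow\sigma_m(f).
\]
For $g\colon m'\to m$, put $(g^*\psi)(f)=\psi(gf)$. Since $\sigma_m(gf)$ implies $\sigma_{m'}(f)$, this makes $T$ a presheaf. Note that $\sigma_m\in T(m)$.

We first show that $T$ is small. Let $E(m)$ be the small type of idempotents on $m$. Define maps $T(m)\to\Omega^{E(m)}\to T(m)$ by
\[
\psi\mapsto\big(e\mapsto\psi(i_e)\big),
\qquad
\nu\mapsto\big(f\mapsto\tr{\{r\mid rf=1\text{ and }\nu(fr)\}}\big).
\]
If $rf=1$, then $f$ and $i_{fr}$ split the same idempotent, so they differ by an isomorphism and $\psi(i_{fr})=\psi(f)$. The composite therefore sends $\psi$ to $\sigma_m\wedge\psi=\psi$. Thus $T(m)$ is a retract of a small type.

It follows that $\Nat(T,T)$ is small, and we finish by exhibiting $\Inv(M)$ as a retract of it. Given $\phi\in\Inv(M)$, define $\tau^\phi\colon T\to T$ by
\[
\tau^\phi_m(\psi)(f\colon k\to m)=\psi(f)\wedge\phi(k).
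\]
This is natural because $f$ and $gf$ have the same domain. Given $\tau\colon T\to T$, put $\phi_\tau(m)=\tau_m(\sigma_m)(1_m)$. If $g\colon m'\to m$ is invertible, then $g^*\sigma_m=\sigma_{m'}$, so
\[
\phi_\tau(m')=\big(g^*\tau_m(\sigma_m)\big)(1_{m'})=\tau_m(\sigma_m)(g)=\phi_\tau(m).
\]
Hence $\phi_\tau\in\Inv(M)$. Since $\sigma_m(1_m)$ holds, $\phi_{\tau^\phi}=\phi$.
\end{proof}

\begin{thm}\label{t:FS}
If $M$ is essentially small, then $M_0$ has an essentially injective map to a small type, and $\Up(M)$ is small.
\end{thm}
\begin{proof}
Let $\bar M$ be the idempotent completion of $M$, with objects $(m,e)$. It is locally small and has chosen splittings. Restriction of presheaves from $\bar M$ to $M$ is fully faithful, so $\bar M$ is essentially small. Thus $\Inv(\bar M)$ is small.

Define $c\colon M_0\to\Inv(\bar M)$ by $c(m)(k)=\tr{\Iso(m,k)}$. Evaluating an equation $c(m)=c(m')$ at $m'$ shows that $c$ is essentially injective.

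Each $(m,e)$ has arrows to and from $m$, so $\Up(M)\cong\Up(\bar M)$. It remains to see that membership of $\phi\in\Inv(\bar M)$ in $\Up(\bar M)$ is a small proposition. It reads $\forall k\,\forall k'\,\psi(k,k')$, where
\[
\psi(k,k')\;=\;\forall f\in\bar M(k,k')\;\big(\phi(k)\Rightarrow\phi(k')\big)
\]
is small and invariant under isomorphism in each variable. For any $\chi\in\Inv(\bar M)$, the proposition $\forall k\,\chi(k)$ is the equation $\chi=\top$ in a small type, so it is small. Apply this first to $k'$ and then to $k$.
\end{proof}

\subsection{Converses}
Following \cite[Remark~B.3.4]{Hel} and \cite{DV}, call a morphism $c$ of $\CC$ \defword{full and essentially surjective} if it is left orthogonal to all faithful morphisms. We use only that a commutative square from $c$ to a faithful morphism has a diagonal making both triangles commute up to isomorphism.

Under (CC), a locally small $A\in\CC$ has an essentially injective morphism
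\begin{equation}\label{e:pi}
\pi\colon A_0\to\Omega^{A_0},\qquad\pi(a)(b)=\tr{\Iso(a,b)},
\end{equation}
whose codomain is discrete by Lemma~\ref{l:CC}.

\begin{thm}\label{t:converse}
Assume \textup{(CC)}, and let $A\in\CC$ be locally small.
\begin{enumerate}[(i)]
\item Assume \textup{(UA)}, and let $M$ be $\ul A$ or the coslices of $A$. If there is an essentially injective $c\colon M_0\to X$ with $X$ small, then $M$ is essentially small.
\item If there is a full and essentially surjective $c\colon A_0\to X$ with $X$ small and discrete, then $M=\ul A$ is essentially small.
\end{enumerate}
\end{thm}
\begin{proof}
In case (ii), orthogonality to $\Omega^{A_0}\to1$ shows that $\pi$ factors through $c$, strictly because $\Omega^{A_0}$ is discrete. So $c$ is essentially injective in both cases.

The type $M_0$ is $A_0$ or $\sum_{b\in A_0}\ul A(a,b)$. Let $M_x$ be the full subcategory on $c^{-1}(x)$. By Lemmas~\ref{l:closure} and~\ref{l:CC}, a product of small types over $M_0$ or over $c^{-1}(x)$ is a class. Hence these types are quantifiable, and the natural transformations between two small presheaves on $M$ or on $M_x$ form a class. Put $X'=\{x\in X\mid\tr{c^{-1}(x)}\}$, a small type through which $c$ factors. In case (ii), orthogonality to the inclusion $X'\to X$ gives $X'=X$.

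Let $F,G$ be small presheaves on $M$ at a stage $U$. For $x\in X'$, consider the class
\[
H_x=\Nat(F|_{M_x},G|_{M_x}).
\]
The class $\Nat(F,G)$ injects into $\prod_{x\in X'}H_x$, so it suffices to prove that $H$ is small.

Evaluation $H_{c(m)}\to G(m)^{F(m)}$ is injective: to see that two transformations agreeing at $m$ agree at another object $m'$ of $M_{c(m)}$, pick an isomorphism $m\cong m'$. So $H_{c(m)}$ is small. Let $W$ and $B$ be the total objects of $M_0$ and $X'$ over $U$, which are groupoids. We have shown that $H$ is a DOF over $B$ whose pullback along $W\to B$ is small.

(i) Let $B'\subset B$ be given by Lemma~\ref{l:UA}(ii), with $V=1$. Then $W\to B$ factors through $B'$. As $x\in B'$ is a small proposition, we may pick an element of $c^{-1}(x)$ to prove it. Thus $B'=B$, and $H$ is small.

(ii) Here $W\to B$ is $U\times c$. In context $(x,s)\in B\times\s_0$, the type
\[
H_x^{\El(s)}\cong\Nat(\El(s)\times F|_{M_x},G|_{M_x})
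\]
is a class. For $\beta$ in this class and $z\in H_x$, let $\epsilon(z)$ be the small proposition that $\beta^{-1}(z)$ has exactly one element. Since $\tr{c^{-1}(x)}$ holds, $\beta$ is bijective if and only if
\[
\forall m\in c^{-1}(x)\;\forall z\in H_{c(m)}\;\epsilon(z),
\]
and this proposition is small. So the bijections $\El(s)\to H_x$ form a DOF $\langle q,s\rangle\colon Y\to B\times\s_0$, and $s^*\El\cong q^*H$ over $Y$.

The morphism $q$ is faithful. Indeed, let $\gamma,\gamma'$ be parallel 2-cells into $Y$ with $q\gamma=q\gamma'$. They induce the same transport in $q^*H$, hence in $s^*\El$. So $s\gamma=s\gamma'$ by genericity, and $\gamma=\gamma'$ because DOFs are faithful.

Since $H$ is small over $W$, the morphism $U\times c$ lifts through $q$. Transposing gives a square from $c$ to the faithful morphism $q^U$. A diagonal transposes to $d\colon B\to Y$ with $qd\cong1$. Therefore $H\cong d^*q^*H\cong(sd)^*\El$ is small.
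\end{proof}

\section{\texorpdfstring{$\s^A$}{S\^{}A} is an internal topos}
By Lemma~\ref{l:diagrams}, we may work in the categories $\bD_A(U)$. We use Lemma~\ref{l:dual} without further mention.

\subsection{Exponentials and the subobject classifier}
\begin{propn}\label{p:suff}
If the coslices of $A$ are essentially small, then each $\bD_A(U)$ is a topos and each restriction functor is logical.
\end{propn}
\begin{proof}
The category $\bD_A(U)$ is full in the category of all diagrams on $\ul A$ in $\PP/U$, and it is closed under finite limits. The larger category has exponentials
\[
G^F(a)=\Nat(\ul A(a,-)\times F,G)\cong\Nat(F|_{a/\ul A},G|_{a/\ul A}),
\]
where the restrictions are along the codomain functor. By hypothesis, $G^F$ is small when $F$ and $G$ are.

Put $\Omega_A(a)=\Up(a/\ul A)$, with $g\colon a\to a'$ acting by $(g\phi)(f)=\phi(fg)$. This diagram is small by Theorem~\ref{t:FS}, and it has a global element $\top$. A monomorphism $F'\to F$ in $\bD_A(U)$ is pointwise injective, and its fibres are small propositions. So we can define $\chi\colon F\to\Omega_A$ by
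\[
\chi_a(x)(f\colon a\to b)=\big(fx\in F'(b)\big),
\]
and $F'$ is the pullback of $\top$ along $\chi$. If $\chi'$ is another such map, then $\chi'_a(x)(f)=\chi'_b(fx)(1_b)$ by naturality. An element of $\Up(b/\ul A)$ holds at $1_b$ exactly when it is $\top$, so $\chi'=\chi$. Thus $\Omega_A$ is a subobject classifier.

All these constructions commute with change of context.
\end{proof}

\subsection{Necessity of the condition}
Suppose $A$ is locally small, and write $h=\ul A(a,-)$. Diagrams on $a/\ul A$ are equivalent to diagrams on $\ul A$ over $h$, with $F$ corresponding to $\tilde F(b)=\sum_{f\in h(b)}F(f)$. If $F$ is small, so is $\tilde F$. Moreover, $\Nat(F,G)$ is the fibre of
\begin{equation}\label{e:fibre}
\Nat(\tilde F,\tilde G)\longrightarrow\Nat(\tilde F,h)
\end{equation}
over the projection $\tilde F\to h$.

\begin{propn}\label{p:nec}
Let $A$ be locally small. If each $\bD_A(U)$ is cartesian closed and restriction preserves exponentials, then the coslices of $A$ are essentially small.
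\end{propn}
\begin{proof}
The coslices are locally small by Lemma~\ref{l:closure}(ii). Fix a stage $a\colon U\to A_0$, so that $h\in\bD_A(U)$. Let $K,L\in\bD_A(U)$, and let $E=L^K$ be their exponential in $\bD_A(U)$. The Yoneda lemma and evaluation give a map of types
\[
E(a)\cong\Nat(h,E)\longrightarrow\Nat(h\times K,L).
\]
It is bijective on sections over each $v\colon V\to U$, because $v^*E$ is an exponential in $\bD_A(V)$. So $\Nat(h\times K,L)$ is small.

If $K$ has a map to $h$, then $K$ is a retract of $h\times K$, and hence $\Nat(K,L)$ is small. This applies to both terms of \eqref{e:fibre}, so the fibre $\Nat(F,G)$ is small.
\end{proof}

\begin{thm}\label{t:main}
Let $\CC$ be corepita, $\s$ a plentiful DOF classifier, and $A$ an effective object. Consider the conditions:
\begin{enumerate}[(i)]
\item the coslices of $A$ are essentially small;
\item $\CC(U\times A,\s)$ is a topos for every groupoid $U$, and restriction along morphisms of groupoids is logical;
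\item these categories and functors are cartesian closed;
\item the coslices of $A$ have an essentially injective map to a small DOF over $A_0$.
\end{enumerate}
Then (i) implies (ii), (iii) and (iv). If $A$ is locally small, then (i)--(iii) are equivalent. If moreover \textup{(CC)} and \textup{(UA)} hold, then all four are equivalent. When $\s^A$ exists, (ii) says that it is an internal elementary topos.
\end{thm}
\begin{proof}
In view of Lemma~\ref{l:diagrams}, Proposition~\ref{p:suff} gives (i)$\Rightarrow$(ii), and Proposition~\ref{p:nec} gives (iii)$\Rightarrow$(i). Logical functors preserve exponentials, so (ii)$\Rightarrow$(iii). The claims about (iv) are Theorems~\ref{t:FS} and~\ref{t:converse}(i). For the last sentence, $\s^A$ has finite limits because $\s$ does.
\end{proof}

\begin{rmk}
A groupoid $A$ is effective by Lemma~\ref{l:effective}. In $a/\ul A$ there is exactly one arrow between any two objects, so $\Nat(F,G)\cong G(1_a)^{F(1_a)}$ and (i) holds. This is the case treated in \cite{Hel}.
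\end{rmk}

\subsection{Consequences}
\begin{cor}\label{c:presheaf}
Let $\CC$ be groupoidant and cartesian closed, and let $A$ be essentially small. Then $\s^A$ and $\wh A$ are locally small internal elementary topoi.
\end{cor}
\begin{proof}
Both $A$ and $A^\op$ are essentially small, and by \eqref{e:fibre} so are their coslices.
\end{proof}

\begin{cor}\label{c:DOF}
Let $\CC$ be groupoidant and satisfy \textup{(CC)} and \textup{(UA)}. Then every $A\in\CC$ is essentially small for all sufficiently large plentiful classifiers, and $\DOF(A)$ is a topos.
\end{cor}
\begin{proof}
Order the classifiers by inclusion of their classes of small DOFs; this order is directed. If $A_1\to A_0\times A_0$ and $\Omega^{A_0}\to1$ are $\s$-small, then $A$ is essentially small by \eqref{e:pi} and Theorem~\ref{t:converse}(i). So $\DOF(A)$ is the directed union of the topoi $\DOF_\s(A)$ for such $\s$. The inclusions are logical, since the formulas in Proposition~\ref{p:suff} do not involve $\s$.
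\end{proof}

That $\DOF(A)$ is a topos is stated without restriction on $A$ in \cite[Theorem~5.4.7(ii)]{Hel}, but the proof there uses power objects that were constructed only over groupoids.

\section{\texorpdfstring{$\s$}{S} is cocomplete}
\subsection{Universal wedges}
Let $M$ be an essentially small category, $W$ a small presheaf on it, and $F$ a small diagram. Put $K=\sum_mW(m)\times F(m)$; this type need not be small. A \defword{wedge} is a map $w\colon K\to Y$ such that $w(m',a,gx)=w(m,g^*a,x)$ for all $g\colon m\to m'$, $a\in W(m')$ and $x\in F(m)$. For small $Y$, the wedges form the small type $\Nat(W,Y^{F(-)})$.

\begin{propn}\label{p:wedge}
There is a wedge $u\colon K\to C$ with $C$ small through which, after any change of context, every wedge into a small type factors uniquely.
\end{propn}
\begin{proof}
Let $X$ be the small type of wedges into $\Omega$. Define a wedge $u\colon K\to\Omega^X$ by $u(k)(\phi)=\phi(k)$, and put
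\[
C=\big\{z\in\Omega^X\;\big|\;\forall\chi\in\Omega^{\Omega^X}\;(\chi u=\top\Rightarrow\chi(z))\big\}.
\]
Here $\chi u=\top$ is an equation in $X$, so $C$ is small. The wedge $u$ lands in $C$. By construction, a small predicate on $C$ that holds at every $u(k)$ holds everywhere.

Let $w\colon K\to Y$ be a wedge with $Y$ small. For $y\in Y$, the predicate $\phi_y(k)=(w(k)=y)$ lies in $X$. For $z\in C$, put $D_z=\{y\in Y\mid z(\phi_y)\}$. Then $D_{u(k)}=\{w(k)\}$. So the small predicate ``$D_z$ has exactly one element'' holds on all of $C$, and this element defines $\bar w\colon C\to Y$ with $\bar wu=w$. Two such maps agree at every $u(k)$, and hence everywhere.
\end{proof}

\subsection{Weighted limits and colimits}
Let $\CC$ be groupoidant and cartesian closed. A morphism $f\colon M\to\s$ induces $\s(f,1)\colon\s\to\wh M$, given by $s\mapsto\ul\s(f-,s)$. The \defword{colimit} of $f$ weighted by $w\colon T\to\wh M$ is an absolute left lifting of $w$ through $\s(f,1)$. The object $\s$ is \defword{cocomplete} if these exist whenever $M$ is essentially small \cite{SW}, \cite[Definition~3.8]{Web}. Limits and completeness are defined in the same way from the morphism $\s(1,f)\colon\s^\op\to\s^M$ given by $s\mapsto\ul\s(s,f-)$.

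\begin{thm}\label{t:cocomplete}
If $M$ is essentially small, then $\s(f,1)$ and $\s(1,f)$ have left adjoints for every $f\colon M\to\s$. Hence $\s$ is complete and cocomplete.
\end{thm}
\begin{proof}
Apply Proposition~\ref{p:wedge} in context $W\in(\wh M)_0$, with $F=\El f$. The context is a groupoid, so $C$ is classified by a map $L\colon(\wh M)_0\to\s_0$. The wedge $u$ is a universal arrow from $W$ to the internal functor $\s(f,1)$. As usual, these universal arrows make $L$ a left adjoint. Since \eqref{e:Q} is an isomorphism, the adjunction comes from one in $\CC$. Its unit exhibits $Lw$ as an absolute left lifting of any $w$.

For limits, $\Nat(W,F)$ is small in context $W\in(\s^M)_0$ by Lemma~\ref{l:dual}. The bijection $\Nat(W,F^{\El(s)})\cong\Nat(W,F)^{\El(s)}$ gives the adjoint in the same way.
\end{proof}

\section{Finite bicolimits}\label{s:bicolim}
Throughout this section, $\CC$ is groupoidant and satisfies (CC) and (UA). We first reflect suitable internal categories of $\PP$ into $\CC$, and then construct such categories from generators and relations.

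\subsection{Completion}
A \defword{precategory} is an internal category $M$ of $\PP$ such that $M_0$ is finitary and the $M(m,m')$ are classes. Its objects $M_1$ and $M_2$ of arrows and composable pairs are then finitary. Each $\ul Z$ is a precategory.

\begin{propn}\label{p:rezk}
For each precategory $M$ there are $Q\in\CC$ and a weak equivalence $k\colon M\to\ul Q$ such that $\CC(Q,Z)\to\Fun(M,\ul Z)$ is an equivalence for all $Z\in\CC$.
\end{propn}
\begin{proof}
Choose $\s$ so that $M$ is locally small. For finitary $V=\coprod_iV_i$, we have $[V,\ul\s]\cong\prod_i\ul{\s^{V_i}}$. The category $[M^\op,\ul\s]$ is built from the $[M_i,\ul\s]$, $i\le2$, by one inserter and two equifiers. By (Q), it is therefore of the form $\ul{\wh M}$ for some $\wh M\in\CC$. We have the fully faithful Yoneda embedding $y\colon M\to\ul{\wh M}$.

By Lemma~\ref{l:CC}, the proposition $\tr{\sum_m\Iso(ym,n)}$ defines a monic DOF $Q_0\to(\wh M)_0$. A monic DOF is fully faithful, so the full subcategory of $\ul{\wh M}$ on $Q_0$ is again a complete congruence. By (N), it is $\ul Q$ for some $Q$. Then $y$ factors through a weak equivalence $k\colon M\to\ul Q$.

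Fix $Z$. Restriction along $k$ is fully faithful by Lemma~\ref{l:restrict}, applied with a classifier for which $Z$ is locally small. For essential surjectivity, let $F\colon M\to\ul Z$, and put
\[
R_n(z)=\Nat\big(\ul Q(n,k-),\ul Z(z,F-)\big).
\]
By Lemma~\ref{l:CC}, this is a class in context $Q_0\times Z_0$. It is covariant in $n$ and contravariant in $z$. Choose a classifier for which $R$ is small and $Z$ is locally small, and use it to form $\wh Z$ and the fully faithful morphism $y_Z\colon Z\to\wh Z$. Then $R$ is a functor $\ul Q\to\ul{\wh Z}$, and $Rk\cong y_ZF$ by the Yoneda lemma.

The proposition $I_{y_Z}(R_n)$ of Lemma~\ref{l:UA}(i) is small. To prove it we may pick an isomorphism $km\cong n$, which gives $R_n\cong y_ZFm$. So $R\cong y_ZF'$ for some $F'\colon\ul Q\to\ul Z$, and then $F'k\cong F$. By (Q), $F'$ comes from $\CC$.
\end{proof}

\subsection{Generators and relations}
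We need the following result, which is proved in the cited paper without (CC).

\begin{propn}[{\cite[Corollary~C]{Hel2}}]
The topos $\DOF(1)$ has a natural numbers object $\N$.
\end{propn}
\begin{proof}
Under (CC) there is a short argument. Take $A=\s$ in \eqref{e:pi}, and put $K=\{\phi\mid\tr{\pi^{-1}(\phi)}\}\in\DOF(1)$. Let $s\mapsto s^+$ classify the coproduct $\El+1$ in the topos $\DOF_\s(\s_0)$. The map given by $\sigma(\phi)(t)=\tr{\sum_s\phi(s)\times\Iso(s^+,t)}$ satisfies $\sigma\pi(s)=\pi(s^+)$, so it preserves $K$. In any topos, $X+1\cong Y+1$ implies $X\cong Y$, and $X+1\cong0$ implies degeneracy. Picking representatives and isomorphisms, we deduce that $\sigma$ is injective on $K$, with image disjoint from $\pi(0)$. A topos with a monomorphism $1+K\to K$ has a natural numbers object \cite[\S5.4]{Fre}.
\end{proof}

Induction over $\N$ is available for small predicates, as these are subobjects in $\DOF(1)$.

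A \defword{presentation} consists of a graph $d_0,d_1\colon E\rightrightarrows V$ of finitary objects together with finitely many \defword{relations}. Each relation is a groupoid $R$ with two parallel, possibly empty, paths in the ordinary graph $E(R)\rightrightarrows V(R)$. A \defword{model} in an internal category $N$ is a graph morphism into $N$ under which the two paths of each relation have the same composite. Models and natural transformations form a category $\Mod(N)$.

Fix a presentation. An \defword{algebra} is a precategory $N$ with $N_0=V$, together with a model that is the identity on vertices. Morphisms of algebras are functors that preserve the model.

\begin{lem}\label{l:LS}
There is a plentiful classifier $\s$ such that every algebra has a locally $\s$-small subalgebra.
\end{lem}
\begin{proof}
By Corollary~\ref{c:DOF}, we can choose $\s$ so that $\N$ is small and each summand $G$ of $V$ or $E$ is essentially small. Products over $G$ then preserve smallness. Indeed, by Lemma~\ref{l:diagrams} and genericity, a small type $Y$ over $U\times G$ underlies a small diagram on $\ul G$, and every section of it, at every stage, is natural. So $\prod_gY_g\cong\Nat(1,Y)$.

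Call a type $T$ \emph{bounded} if $\Omega^T$ is small. Small types are bounded, as are sums of small types over any such $G$, and finite coproducts of bounded types. A bounded type is quantifiable. If $T$ is bounded and $f\colon T\to H$ is a map to a class, then its \emph{image} $\{z\in H\mid\tr{f^{-1}(z)}\}$ is small. To see this, map the image to $\Omega^T$ by $z\mapsto(t\mapsto(ft=z))$. If $z$ and $z'$ have the same value, pick $t$ with $ft=z$; then $ft=z'$. So the image is a class that injects into a small type.

Let $N$ be an algebra, and put $\Gamma=\Omega^{N_1}\in\DOF(1)$. For $\chi\in\Gamma$, write $\chi(v,w)\subset N(v,w)$ for the class it defines. By Lemma~\ref{l:UA}(ii), there is a subobject $\Gamma'\subset\Gamma$ consisting of those $\chi$ for which this class is small over $V\times V$. For $\chi\in\Gamma'$, let $(\Phi\chi)(v,w)$ be the image of composition
\[
\textstyle\sum_{u\in V}\chi(v,u)\times\chi(u,w)\longrightarrow N(v,w).
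\]
The domain is bounded, so this defines $\Phi\colon\Gamma'\to\Gamma'$.

Next we find $\chi_0\colon1\to\Gamma'$ containing the generators and the identities. Regard the identities as further edges, indexed by $V$. Let $v\in V_i$ and $w\in V_j$, where $V_i,V_j$ are summands of $V$. For each summand $G$ of $E+V$ lying over $V_i\times V_j$, transport in the DOF $N(-,-)$ over $V_i\times V_j$ gives a map
\[
\textstyle\sum_{g\in G}\ul{V_i}(d_0g,v)\times\ul{V_j}(d_1g,w)\longrightarrow N(v,w).
\]
The coproduct of these domains is bounded. Let $\chi_0(v,w)$ be its image.

By recursion in $\DOF(1)$, define $\N\to\Gamma'$ by $\chi_{n+1}=\Phi\chi_n$. Let $N'(v,w)$ be the image of the small type $\sum_{n\in\N}\chi_n(v,w)$ in $N(v,w)$. By induction each $\chi_n$ contains the identities, so the sequence is increasing. Given composable $f,g$ in $N'$, pick $n,n'$ with $f\in\chi_n$ and $g\in\chi_{n'}$; then $gf\in\chi_{n+n'+1}$. So $N'$ is a locally small subalgebra.
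\end{proof}

\begin{propn}\label{p:initial}
There is an initial algebra $M$, and $\Fun(M,\ul Z)\to\Mod(\ul Z)$ is an isomorphism for all $Z\in\CC$.
\end{propn}
\begin{proof}
Take $\s$ as in Lemma~\ref{l:LS}. The presheaf $(\s_0)^{V\times V}$ is a groupoid, being a finite product of cores of exponentials. For $H$ in this groupoid, the algebra structures on the family $\El H(v,w)$ form a class by Lemma~\ref{l:CC}. So there are a groupoid $B$ and a family of algebras $(N^b)_{b\in B}$ such that each locally small algebra is isomorphic to $N^b$ for some $b\colon1\to B$.

The classes $M'(v,w)=\prod_{b\in B}N^b(v,w)$ form an algebra. By Lemma~\ref{l:LS}, it maps to every algebra. Being a subalgebra is a small predicate on the groupoid $\Omega^{M'_1}$, so the intersection $M$ of all its elements with this property is again an algebra. The equalizer of two algebra morphisms out of $M$ is a subalgebra defined by a small predicate, and hence is all of $M$. Thus $M$ is initial.

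A model in $\ul Z$ with vertex map $x\colon V\to Z_0$ is the same as an algebra structure on the precategory with hom-classes $\ul Z(xv,xw)$. So it extends uniquely to a functor $M\to\ul Z$. Applying this to $Z^\to$ gives the bijection on morphisms.
\end{proof}

\subsection{Bicolimits}
A \defword{weak cocore} of $X$ is a bi-universal morphism out of $X$ that inverts the 2-cell $\partial$. It is the bicategorical form of the cocore of \cite[Remark~2.2.2]{Hel}, and is a finite bicolimit.

\begin{thm}\label{t:bicolim}
A groupoidant 2-category satisfying \textup{(CC)} and \textup{(UA)} has all finite weighted bicolimits. In particular it has weak cocores.
\end{thm}
\begin{proof}
For a finite diagram and a finite weight, a pseudo-cocone with vertex $Z$ consists of finitely many items of three kinds. By (Q), each kind can be expressed by part of a presentation.
\begin{enumerate}[(i)]
\item A morphism $x\colon X\to Z$ from a given object is a functor $\ul X\to\ul Z$. It contributes vertices $X_0$, edges $X_1$, and relations indexed by $X_0$ and $X_2$ for identities and composites.
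\item A 2-cell $xf\Rightarrow x'f'$, for given $f\colon Y\to X$ and $f'\colon Y\to X'$, contributes edges $Y_0$ and a naturality relation indexed by $Y_1$. An invertible 2-cell is listed together with its inverse.
\item An equation between vertical composites of whiskerings of these 2-cells and of given ones, with domain $T$, contributes a relation indexed by $T_0$.
\end{enumerate}
Under this translation, modifications are morphisms of models. So the category of pseudo-cocones is isomorphic to $\Mod(\ul Z)$, 2-naturally in $Z$. Propositions~\ref{p:rezk} and~\ref{p:initial} now give an object $Q$ and 2-natural equivalences $\CC(Q,Z)\to\Fun(M,\ul Z)\cong\Mod(\ul Z)$.
\end{proof}

\section{Examples}\label{s:ex}
We end by showing that (UA) cannot be omitted from Theorem~\ref{t:bicolim} or from Theorem~\ref{t:converse}(i). We work in ZFC, and write $\Fin$ for the category of hereditarily finite sets.

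\subsection{A 2-topos without finite bicolimits}
Call a group \defword{$n$-residual} if each non-identity element survives in some quotient of cardinality at most $\aleph_n$. This property passes to subgroups and to arbitrary products. Let $\CC\subset\Cat$ be the full sub-2-category of those categories for which there is a single $n<\omega$ such that all automorphism groups are $n$-residual.

\begin{propn}\label{p:ex1}
The 2-category $\CC$ is groupoidant and cartesian closed, and $\Fin$ is a plentiful DOF classifier in it. Some object of $\CC$ has no weak cocore.
\end{propn}
\begin{proof}
The automorphism groups in a pullback are subgroups of products of those in the factors. The automorphism groups in $Y^X$ are subgroups of products of those in $Y$. So $\CC$ is closed in $\Cat$ under finite limits, exponentials and cores. It contains the terminal category, so its groupoids, DOFs and cores are the usual ones, and it inherits (Q). A complete congruence $C$ in $\CC$ is the nerve of a category with core $C_0$ \cite[Proposition~3.2.5]{Hel}. That category lies in $\CC$, which gives (N). The category $\Fin$ lies in $\CC$ and classifies the DOFs with finite fibres. These include the monic DOFs and the fibration of subsets of finite sets, and they are closed under composition.

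Let $G_n$ be the finitary alternating group on $\aleph_n$, a simple group of cardinality $\aleph_n$, and put $G=\bigoplus_nG_n$. Let $X$ be the one-object category obtained by adjoining a new identity element to $G$. Its only automorphism is the identity, so $X\in\CC$. A functor $X\to Z$ inverting all arrows is the same as an object $z$ together with a homomorphism $G\to\mathrm{Aut}(z)$.

Suppose $X\to Q$ is a weak cocore, and that the automorphism groups of $Q$ are $n$-residual. Since $G_{n+1}$ is simple and not $n$-residual, the corresponding homomorphism kills it. So the projection $G\to G_{n+1}$ does not factor through $Q$, even up to isomorphism. But $G_{n+1}$, as a one-object category, lies in $\CC$. This is a contradiction.
\end{proof}

\subsection{Essential injectivity is not enough}\label{ss:ex2}
Let $\CC$ be the 2-category of categories with a strict action of $\mathbb Z/2$. It is groupoidant and cartesian closed by \cite[Proposition~7.0.6]{Hel}. Let $\s$ be $\Fin$ with the trivial action. Equivariant maps of DOFs correspond to invariant natural transformations, so $\s$ is a DOF classifier. A DOF is small exactly when its fibres are finite and the action is trivial on the fibre over each fixed object. To classify such a DOF, enumerate one fibre over each orbit. It follows that $\s$ is plentiful.

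Let $M$ be the free-standing isomorphism $0\cong1$, with the action exchanging the two objects.

\begin{propn}
The object $M$ is locally small and $M\to1$ is essentially injective, but some morphism $M\to\s$ has no colimit. In particular, $M$ is not essentially small.
\end{propn}
\begin{proof}
The first two claims hold because $M_1\to M_0\times M_0$ is an isomorphism. Let $f\colon M\to\s$ send both objects to the same two-element set, and both non-identity arrows to its transposition $\tau$. A colimit of $f$, weighted by the terminal presheaf, would be an invariant cocone $\lambda$. Then $\lambda_0=\lambda_1$ and $\lambda_0=\lambda_1\tau$, so $\lambda_0$ is constant. On the other hand, the free orbit represents the forgetful 2-functor to $\Cat$. Absoluteness therefore makes $\lambda$ a colimit of the underlying diagram, so $\lambda_0$ is bijective. This is a contradiction. The last claim follows from Theorem~\ref{t:cocomplete}.
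\end{proof}

\end{document}
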